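\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\dif{{\mathrm d}}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mS{{\mathbb S}}
\def\mI{{\mathbb I}}
\def\sF{{\mathscr F}}
\def\sI{{\mathscr I}}
\def\sK{{\mathscr K}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cT{{\mathcal T}}
\def\1{{\mathbf 1}}
\def\tr{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{The discretized Krylov estimate without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
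We prove Krylov's estimate, with its determinant weight, for the grid values of an arbitrary discretized It\^o process. The coefficients may be unbounded and degenerate. The exponents fill the range $d/p+1/q\leq1$, $1<p<\infty$, which includes the endpoints $L^{d+1}$ and, for $d\geq2$, $L^d$. The remaining case $d=p=1$ is false, although it is true in continuous time: for $N$ steps and bounded coefficients the best constant is of order $\log\log N$. The $L^d$ estimate also fails if Gaussian increments are replaced by uniform ones. For bounded nondegenerate coefficients, the admissible exponents are the same as in continuous time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discretized Krylov's estimate}
Fix a filtered probability space carrying a $d$-dimensional $\sF_t$-Brownian motion $W$, and consider an It\^o process
\begin{align}\label{Ito}
\xi_t=\xi_0+\int_0^tb_s\dif s+\int_0^t\sigma_s\dif W_s,\qquad a_s:=\sigma_s\sigma_s^*.
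\end{align}
Throughout, test functions are nonnegative and Borel. If the coefficients satisfy
\begin{align}\label{ND}
|b|,\|\sigma\|\leq\kappa_0,\qquad\det a\geq\kappa_1>0,
\end{align}
then Krylov's estimates \cite{Kr80}
\begin{align}
\mE\int_0^1f(t,\xi_t)\dif t&\leq C\|f\|_{L^p([0,1]\times\mR^d)},\label{C1}\\
\mE\int_0^1f(\xi_t)\dif t&\leq C\|f\|_p\label{C2}
\end{align}
hold for $p\geq d+1$ and $p\geq d$, respectively. The general form of these estimates needs no assumption like \eqref{ND}: for $d/p+1/q=1$,
\begin{align}\label{Full}
\mE\int_0^1(\det a_t)^{\frac1p}f(t,\xi_t)\dif t\leq C\bigg[\Big(\mE\int_0^1\|\sigma_t\|^2\dif t\Big)^{\frac12}+\mE\int_0^1|b_t|\dif t\bigg]^{\frac dp}\|f\|_{p,q},
\end{align}
where $\|\cdot\|_{p,q}$ is a mixed Lebesgue norm; see \cite{Kr86} and \cite[Section 4]{Kr20}.

In Euler's scheme the coefficients are evaluated at grid points, so one needs such estimates for the discretized process
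\begin{align}\label{Dis}
\xi_k=\xi_{k-1}+b_{k-1}/N+\sigma_{k-1}\big(W_{k/N}-W_{(k-1)/N}\big),\qquad k=1,\dots,N.
\end{align}
Here $\xi_0$ is $\sF_0$-measurable, $b_j\in\mR^d$ and $\sigma_j\in\mR^d\otimes\mR^d$ are $\sF_{j/N}$-measurable, and $a_j:=\sigma_j\sigma_j^*$. Under \eqref{ND}, Zhang \cite[Theorem 1.1]{Zh} proved
\begin{align}
\frac1N\sum_{k=1}^N\mE f_k(\xi_k)&\leq C\Big(\frac1N\sum_{k=1}^N\|f_k\|_p^p\Big)^{1/p},\label{D1}\\
\frac1N\sum_{k=1}^N\mE f(\xi_k)&\leq C\|f\|_p\label{D2}
\end{align}
for $p>d+1$ and $p>d$, respectively, with $C$ independent of $N$.

In this paper we determine when the general form \eqref{Full} survives discretization. For $f=(f_1,\dots,f_N)$ put
$$
\|f\|_{p,q}:=\max\bigg\{\Big(\frac1N\sum_{k=1}^N\|f_k\|_p^q\Big)^{1/q},\ \Big\|\Big(\frac1N\sum_{k=1}^Nf_k^q\Big)^{1/q}\Big\|_p\bigg\},
$$
with the usual meaning if $q=\infty$. By Minkowski's inequality the maximum is the first expression if $q\leq p$ and the second if $q\geq p$. This is the convention used in \eqref{Full}. The size of the process is measured by
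$$
\Gamma:=\mE|\xi_N-\xi_0|+\frac1N\sum_{j=0}^{N-1}\mE|b_j|\leq\Big(\frac1N\sum_{j=0}^{N-1}\mE\|\sigma_j\|^2\Big)^{1/2}+\frac2N\sum_{j=0}^{N-1}\mE|b_j|.
$$

\begin{theorem}\label{Th1}
Let $p\in(1,\infty)$ and $q\in[1,\infty]$ satisfy $d/p+1/q\leq1$. For every $N$, every process \eqref{Dis} with $\Gamma<\infty$ and every $f$,
\begin{align}\label{Main}
\frac1N\sum_{k=1}^N\mE\Big[(\det a_{k-1})^{1/p}f_k(\xi_k)\Big]\leq C\,\Gamma^{d/p}\|f\|_{p,q}.
\end{align}
The constant depends only on $d$ if $d\geq2$, and only on $p$ if $d=1$. In particular, for all $d\geq1$,
$$
\frac1N\sum_{k=1}^N\mE\Big[(\det a_{k-1})^{\frac1{d+1}}f_k(\xi_k)\Big]\leq C_d\,\Gamma^{\frac d{d+1}}\Big(\frac1N\sum_{k=1}^N\|f_k\|_{d+1}^{d+1}\Big)^{\frac1{d+1}},
$$
and for all $d\geq2$,
\begin{align}\label{MainE}
\frac1N\sum_{k=1}^N\mE\Big[(\det a_{k-1})^{\frac1d}f(\xi_k)\Big]\leq C_d\,\Gamma\,\|f\|_d.
\end{align}
\end{theorem}

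Thus all three bounds in \eqref{ND} are removed, and the endpoints are reached. Under \eqref{ND} we have $\Gamma\leq3\kappa_0$, so Theorem \ref{Th1} contains Zhang's theorem. For Euler's scheme with Borel coefficients of linear growth and a square integrable initial value, $\Gamma$ is bounded uniformly in $N$. Hence \eqref{Main} applies to it with no ellipticity and no localization.

Let us compare with earlier work. Gy\"ongy and Krylov \cite{GK} bounded the density of Euler's approximation when $\sigma$ is uniformly elliptic and H\"older continuous. L\^e and Ling \cite{LL} proved Krylov-type estimates for schemes with singular drift under assumptions of the same kind on $\sigma$. Discrete Aleksandrov estimates for difference operators and for walks with bounded steps appear in \cite{KT,ABP}; they measure $f$ only at the scale of one step. The closest result is \cite{Zh}. There the law of each step is compared with a fixed Gaussian law, which requires two-sided bounds on $a_j$. Without such bounds, a direct comparison leads to the maximal function over all ellipsoids, which is unbounded on every $L^p$, $p<\infty$, when $d\geq2$.

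Our proof does not use the continuous-time estimate. Like the proofs of Aleksandrov and Krylov, it tests the process against a convex function $u$ with prescribed Hessian determinant. We obtain $u$ by optimal transport, as in \cite{CNV,Se}, and we pass to mixed norms by the H\"older argument of \cite{Na,Kr20}. The difficulty specific to discrete time is that the mean increase of $u$ over one step controls the Gaussian density only up to a factor $1+|z|^2$, where $z$ is the standardized increment. Where the covariance is far from a multiple of $(\nabla^2u)^{-1}$, the arithmetic--geometric mean inequality has enough slack to absorb this factor. Elsewhere the point nearly determines the shape of the ellipsoid, so one ordinary maximal function per shape suffices. This is Lemma \ref{Le3}, the main new ingredient.

\subsection{Sharpness}
The next theorem shows that neither the range of exponents nor the Gaussian structure can be dispensed with.

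\begin{theorem}\label{Th2}
\begin{enumerate}[(i)]
\item If $d/p+1/q>1$, then \eqref{Main} fails.
\item Let $d=1$, and let $C_N$ be the best constant in
$$
\frac1N\sum_{k=1}^N\mE\big[\sigma_{k-1}^2f(\xi_k)\big]\leq C_N\|f\|_1
$$
over all processes \eqref{Dis} with $|b_j|,|\sigma_j|\leq1$. Then $C_N\asymp\log\log N$ as $N\to\infty$. The lower bound already holds with $b_j=0$.
\item Let $d\geq2$. Replace the Brownian increments in \eqref{Dis} by $\eta_k/\sqrt N$, where the $\eta_k$ are independent and uniform on $[-1,1]^d$. Then \eqref{MainE} fails.
\end{enumerate}
Here ``fails'' means that no constant works for all $N$ and all processes.
\end{theorem}

Consequently, for $p\in[1,\infty)$ and $q\in[1,\infty]$, estimate \eqref{Main} holds \emph{if and only if} $d/p+1/q\leq1$ and $p>1$. The exception $d=p=1$ is caused by discretization, since in continuous time this case follows from Tanaka's formula.

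\subsection{The nondegenerate case}
Under \eqref{ND}, estimate \eqref{C2} holds for some $p<d$ when $d\geq2$, by Fabes and Stroock \cite{FS}. A small change in Zhang's argument shows that every such improvement passes to discrete time.

\begin{theorem}\label{Th3}
Let $\cA$ be a compact set of positive definite matrices, $\kappa\geq0$ and $p\in[1,\infty)$. Consider the processes \eqref{Ito} and \eqref{Dis} with $a\in\cA$ and $|b|\leq\kappa$. Then \eqref{C1} holds uniformly over this class if and only if \eqref{D1} holds uniformly over this class and over $N$. The same is true of \eqref{C2} and \eqref{D2}.
\end{theorem}

In particular, the exception $d=p=1$ disappears under \eqref{ND}. The best exponent in the elliptic maximum principle was conjectured by Pucci \cite{Pu}. The conjecture was proved for $d=2$ by Astala, Iwaniec and Martin \cite{AIM}, and for $d\geq3$ by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HW}. Combining it with Theorem \ref{Th3} gives the following.

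\begin{corollary}\label{Co}
Let $d\geq2$, $\delta\in(0,1/d]$ and $P:=\max\{d/2,\ d(1-(d-1)\delta)\}$. Under \eqref{ND} and $a_j\geq\delta(\tr a_j)\mI$, estimate \eqref{D2} holds for all $p>P$. For $1\leq p<P$ it fails in the class $\tr a_j=1$, $a_j\geq\delta\mI$, $b_j=0$.
\end{corollary}

Condition \eqref{ND} always implies $a_j\geq\delta(\tr a_j)\mI$ for some $\delta>0$. We do not compute the best exponents for the class \eqref{ND} itself as functions of $\kappa_0,\kappa_1$. By Theorem \ref{Th3}, that is a question about continuous time only.

\subsection{Plan and notations}
Sections 2, 3 and 4 contain the proofs of Theorems \ref{Th1}, \ref{Th2} and \ref{Th3}. Corollary \ref{Co} is proved in Section 4. We use the following notation.
\begin{itemize}
\item $\|\sigma\|$ is the Hilbert--Schmidt norm, $\mI$ the identity matrix, $B_r$ the ball of radius $r$ about $0$, and $\|\cdot\|_p$ the norm of $L^p(\mR^d)$.
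\item $\mS$ is the set of positive definite symmetric matrices. For $a\in\mS$,
$$
|x|_a:=\langle a^{-1}x,x\rangle^{1/2},\quad\hat a:=(\det a)^{-1/d}a,\quad\cE(y,a):=\{x:|x-y|_a\leq1\},
$$
and $\varphi_a(x):=(2\pi)^{-d/2}(\det a)^{-1/2}\e^{-|x|_a^2/2}$.
\item For convex $u$, $\nabla^2u$ is the Aleksandrov Hessian, set equal to $0$ on the null set where it does not exist. It is the density of the absolutely continuous part of the distributional Hessian.
\item $A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The constants never depend on $N$, the process or the test functions.
\end{itemize}

\section{Proof of Theorem \ref{Th1}}

We start from the Brenier--McCann theorem \cite{Br,Mc95} and the Monge--Amp\`ere equation for the transport map \cite[Theorem 4.4]{Mc97}.

\begin{lemma}\label{Le1}
Let $\rho$ be a probability density on $\mR^d$. There is a convex $1$-Lipschitz function $u:\mR^d\to\mR$ such that $\nabla u$ maps $\rho\,\dif x$ to the uniform law on $B_1$, and
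$$
\det\nabla^2u\geq|B_1|\,\rho\quad\text{a.e.}
$$
\end{lemma}

The cited results give equality $\rho$-a.e., and the inequality is trivial where $\rho=0$. To make the potential globally Lipschitz, replace it by the supremum of its affine minorants with slope in $\overline{B_1}$; this changes the gradient only on a $\rho$-null set. We call $u$ a \emph{potential} of $\rho$.

For a convex Lipschitz function $u$, $y\in\mR^d$ and $a\in\mS$, let
$$
\cD u(y,a):=\int_{\mR^d}u(x)\varphi_a(x-y)\dif x-u(y)\geq0.
$$
For a Borel field $H$ of nonnegative definite matrices, define
$$
\cT_H(y,a):=\Big\{x:\ 2\tr(aH(x))<(1+|x-y|_a^2)\big(\det a\,\det H(x)\big)^{1/d}\Big\}.
$$
On this set $\det H>0$. Since $\tr(aH)\geq d(\det a\det H)^{1/d}$, we also have
\begin{align}\label{Disj}
\cT_H(y,a)\cap\cE(y,a)=\emptyset.
\end{align}
The next lemma treats the complement of $\cT_H$.

\begin{lemma}\label{Le2}
Let $u$ be convex and Lipschitz, and let $H=\nabla^2u$. For all $y\in\mR^d$ and $a\in\mS$,
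$$
\int_{\cT_H(y,a)^c}\big(\det a\,\det H(x)\big)^{1/d}\varphi_a(x-y)\dif x\leq14\,\cD u(y,a).
$$
\end{lemma}

\begin{proof}
Let $\psi_a:=\frac12\int_0^1\varphi_{ta}\dif t$. Given $x$, put $\tau:=1/(2+2|x|_a^2)$. For $t\in[1-\tau,1]$ we have $1/t-1\leq2\tau$, and hence $\varphi_{ta}(x)\geq\e^{-1/2}\varphi_a(x)$. Therefore
\begin{align}\label{Psi}
\psi_a(x)\geq\frac{\tau}{2\sqrt\e}\,\varphi_a(x)\geq\frac{\varphi_a(x)}{7(1+|x|_a^2)}.
\end{align}
For a mollification $u_\eps$ of $u$, the heat equation gives
$$
\cD u_\eps(y,a)=\int_{\mR^d}\tr(a\nabla^2u_\eps(x))\,\psi_a(x-y)\dif x.
$$
Now $u_\eps\to u$ uniformly and $0\leq\nabla^2u_\eps\to H$ a.e. By Fatou's lemma and \eqref{Psi},
$$
7\,\cD u(y,a)\geq\int_{\mR^d}\frac{\tr(aH(x))}{1+|x-y|_a^2}\,\varphi_a(x-y)\dif x.
$$
Outside $\cT_H(y,a)$ the fraction is at least $\frac12(\det a\det H(x))^{1/d}$.
\end{proof}

We now show that the contribution of $\cT_H(y,a)$ can be moved into $\cE(y,a)$, simultaneously for all $y$ and $a$.

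\begin{lemma}\label{Le3}
Let $p\in(1,\infty)$ and $f\in L^p(\mR^d)$, and let $H$ be any Borel field of nonnegative definite matrices. There is a Borel function $F\geq0$ with $\|F\|_p\leq C_{d,p}\|f\|_p$ such that, for all $y\in\mR^d$ and $a\in\mS$,
\begin{align}\label{Tail}
\int_{\cT_H(y,a)}f(x)\varphi_a(x-y)\dif x\leq\int_{\cE(y,a)}F(x)\varphi_a(x-y)\dif x.
\end{align}
If $d=1$, one can take $F=CMf$, where $M$ is the Hardy--Littlewood maximal operator.
\end{lemma}

\begin{proof}
{\it Step 1: a net of shapes.} Call $s,s'\in\mS$ \emph{close} if $s/2\leq s'\leq2s$; this relation is symmetric. Choose a maximal family $(s_i)$ of matrices in $\mS$ with determinant $1$, no two of which are close. Then every $s\in\mS$ with $\det s=1$ is close to some $s_i$. For $a\in\mS$ and $n\geq1$, let
$$
\cJ_n(a):=\{i:\hat a\leq2n^2s_i\}.
$$
We claim that
\begin{align}\label{Count}
\#\cJ_n(a)\leq C_d\,n^{2d^3}.
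\end{align}
Put $\ell:=2n^2$ and $t_i:=\hat a^{-1/2}s_i\hat a^{-1/2}$. For $i\in\cJ_n(a)$ we have $t_i\geq\ell^{-1}\mI$ and $\det t_i=1$, so $t_i\leq\ell^{d-1}\mI$. If two such matrices $t_i,t_j$ are within $1/(2\ell)$ in operator norm, then $t_i/2\leq t_j\leq2t_i$. In that case $s_i$ and $s_j$ are close, so $i=j$. Thus the $t_i$ form a $1/(2\ell)$-separated subset of a ball of radius $\ell^{d-1}$ in a space of dimension at most $d^2$. Comparing volumes, there are at most $(1+4\ell^d)^{d^2}$ of them, which proves \eqref{Count}. In particular the family is countable, and we enumerate it.

{\it Step 2: the function $F$.} If $\det H(x)>0$, let $i(x)$ be the first index such that $s_{i(x)}$ is close to $\hat H(x)^{-1}$. Put $f_i:=f\1_{\{\det H>0,\ i(\cdot)=i\}}$ and
$$
M_if_i(w):=\sup_{r>0}\frac1{|B_r|}\int_{|x-w|_{s_i}\leq r}f_i(x)\dif x,\qquad F_0:=\sup_iM_if_i.
$$
A linear change of variables of determinant $1$ turns $M_i$ into $M$. Since the $f_i$ live on disjoint sets,
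$$
\|F_0\|_p^p\leq\sum_i\|M_if_i\|_p^p\leq C_{d,p}\sum_i\|f_i\|_p^p\leq C_{d,p}\|f\|_p^p.
$$
If $d=1$, there is only one index, and $F_0\leq Mf$.

{\it Step 3: the estimate.} Fix $y$ and $a$. By \eqref{Disj}, $\cT_H(y,a)$ is the union of the sets
$$
T_n:=\cT_H(y,a)\cap\{x:n-1<|x-y|_a\leq n\},\qquad n\geq2.
$$
For $x\in T_n$ we have $\tr(\hat a\hat H(x))\leq n^2$. Hence $\hat a\leq n^2\hat H(x)^{-1}\leq2n^2s_{i(x)}$, that is, $i(x)\in\cJ_n(a)$.

Let $w\in\cE(y,a)$, $i\in\cJ_n(a)$ and $x\in T_n$. Then
$$
|x-w|_{s_i}^2\leq2n^2(\det a)^{1/d}|x-w|_a^2\leq8n^4(\det a)^{1/d}.
$$
It follows that $\int_{T_n}f_i\leq C_d\,n^{2d}(\det a)^{1/2}F_0(w)$. On $T_n$ we also have $\varphi_a(x-y)\leq(\det a)^{-1/2}\e^{-(n-1)^2/2}$. Summing over $i\in\cJ_n(a)$ and $n$, we obtain from \eqref{Count}
$$
\int_{\cT_H(y,a)}f(x)\varphi_a(x-y)\dif x\leq C_d\sum_{n\geq2}n^{2d^3+2d}\e^{-(n-1)^2/2}F_0(w)\leq C_d'F_0(w).
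$$
Finally, average over $w\in\cE(y,a)$ with respect to $\varphi_a(w-y)\dif w$. The mass of $\cE(y,a)$ under this measure is a positive constant depending only on $d$. Hence \eqref{Tail} holds with $F=C_d''F_0$.
\end{proof}

Together, these lemmas give one convex function that controls every Gaussian step.

\begin{proposition}\label{Pr}
Let $d\geq2$ and $f\in L^d(\mR^d)$. There is a convex function $U$ with Lipschitz constant at most $C_d\|f\|_d$ such that, for all $y\in\mR^d$ and $a\in\mS$,
\begin{align}\label{Super}
(\det a)^{1/d}\int_{\mR^d}f(x)\varphi_a(x-y)\dif x\leq\cD U(y,a).
\end{align}
If the integral is restricted to $\cE(y,a)$, the same holds for all $d\geq1$.
\end{proposition}

\begin{proof}
We may assume $\|f\|_d=1$. Let $u$ be a potential of $f^d$ and $H:=\nabla^2u$. By Lemmas \ref{Le1} and \ref{Le2},
\begin{align}\label{Good}
(\det a)^{1/d}\int_{\cT_H(y,a)^c}f(x)\varphi_a(x-y)\dif x\leq C_d\,\cD u(y,a).
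\end{align}
In view of \eqref{Disj}, this proves the last assertion.

If $d\geq2$, take $F$ from Lemma \ref{Le3} with $p=d$, and apply the last assertion to $F$. We get a convex $V$ with Lipschitz constant at most $C_d$ such that
$$
(\det a)^{1/d}\int_{\cT_H(y,a)}f(x)\varphi_a(x-y)\dif x\leq\cD V(y,a).
$$
Adding this to \eqref{Good} gives \eqref{Super} with $U=C_du+V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
{\it Step 1: reductions.} We may assume $\|f\|_{p,q}<\infty$. This norm is nondecreasing in $q$, so we may also assume $d/p+1/q=1$. Put
$$
y_k:=\xi_{k-1}+b_{k-1}/N,\qquad A_k:=a_{k-1}/N.
$$
Given the past, $\xi_k$ is Gaussian with mean $y_k$ and covariance $A_k$. This is the only property of the process that we use. After multiplication by $N^{1/q}$, estimate \eqref{Main} becomes
\begin{align}\label{Core}
\sum_{k=1}^N\mE\big[(\det A_k)^{1/p}f_k(\xi_k)\big]\leq C\,\Gamma^{d/p}[f]_{p,q},
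\end{align}
where $[f]_{p,q}:=N^{1/q}\|f\|_{p,q}$ is the same mixed norm with sums in place of averages.

By the conditional Jensen inequality,
$$
\mE|\xi_{k-1}-\xi_0|\leq\mE|\xi_k-\xi_0|+\mE|b_{k-1}|/N.
$$
Hence every $\xi_k-\xi_0$ is integrable. If $U$ is convex with Lipschitz constant $L$, telescoping gives
\begin{align}\label{Tele}
\sum_{k=1}^N\mE\big[U(\xi_k)-U(y_k)\big]\leq L\,\Gamma.
\end{align}

It suffices to prove \eqref{Core} when $\xi_0$ is bounded and $A_k\in\mS$ for all $k$. Indeed, let $Z_1,\dots,Z_N$ be standard Gaussian vectors, independent of each other and of the process. Then
$$
\xi_k^\eps:=\xi_k-\xi_0\1_{\{|\xi_0|>1/\eps\}}+\eps(Z_1+\dots+Z_k)
$$
has conditional covariances $A_k+\eps^2\mI$ in the enlarged filtration. As $\eps\to0$, its conditional means tend to $y_k$, and its $\Gamma^\eps$ tends to $\Gamma$. The $k$th term in \eqref{Core} equals
$$
\mE\int_{\mR^d}\1_{\{\det A_k>0\}}(\det A_k)^{1/p}f_k(x)\varphi_{A_k}(x-y_k)\dif x,
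$$
so Fatou's lemma transfers the estimate from $\xi^\eps$ to $\xi$.

From now on, then, $\xi_k$ is integrable and has the positive density
$$
\rho_k(x)=\mE\varphi_{A_k}(x-y_k),\qquad k\geq1.
$$

{\it Step 2: the case $p=d$.} Put $\chi_k:=1$ if $d\geq2$, and $\chi_k:=\1_{\cE(y_k,A_k)}(\xi_k)$ if $d=1$. By Proposition \ref{Pr} and \eqref{Tele}, for every $g\geq0$,
\begin{align}\label{Ell}
\sum_{k=1}^N\mE\big[\chi_k(\det A_k)^{1/d}g(\xi_k)\big]\leq C_d\,\Gamma\|g\|_d.
\end{align}
For $p=d\geq2$, this gives \eqref{Core} with $g=\max_kf_k$.

{\it Step 3: one potential for each step.} Let $u_k$ be a potential of $\rho_k$, and let $u_k^*$ be its Legendre transform. The variable
$$
u_k^*(\nabla u_k(\xi_k))=\langle\xi_k,\nabla u_k(\xi_k)\rangle-u_k(\xi_k)
$$
is integrable, and $\nabla u_k(\xi_k)$ is uniform on $B_1$. After adding a constant to $u_k$, we may therefore assume $\int_{B_1}u_k^*=0$. By Young's inequality, for $1\leq j,k\leq N$,
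\begin{align}\label{Opt}
\mE u_k(\xi_k)=\mE\langle\xi_k,\nabla u_k(\xi_k)\rangle\leq\mE\big[u_j(\xi_k)+u_j^*(\nabla u_k(\xi_k))\big]=\mE u_j(\xi_k).
\end{align}
Define $D_k:=\mE\,\cD u_k(y_k,A_k)=\mE[u_k(\xi_k)-u_k(y_k)]\geq0$. By \eqref{Opt}, $\mE u_k(\xi_{k-1})\geq\mE u_{k-1}(\xi_{k-1})$ for $k\geq2$, and $\mE u_N(\xi_N)\leq\mE u_1(\xi_N)$. Since each $u_k$ is $1$-Lipschitz,
\begin{align}\label{Sum}
\sum_{k=1}^ND_k\leq\mE u_N(\xi_N)-\mE u_1(\xi_0)+\frac1N\sum_{j=0}^{N-1}\mE|b_j|\leq\Gamma.
\end{align}

{\it Step 4: the case $p\geq d+1$.} Fix $k$ and $g\in L^{d+1}(\mR^d)$. Apply Lemma \ref{Le3} to $g$, with exponent $d+1$ and $H=\nabla^2u_k$, and let $G$ be the sum of $g$ and the resulting function. Write $\cT$ for the random set $\cT_H(y_k,A_k)$, and $\varphi$ for $\varphi_{A_k}(x-y_k)$. By \eqref{Tail}, \eqref{Disj} and H\"older's inequality,
\begin{align*}
\mE\big[(\det A_k)^{\frac1{d+1}}g(\xi_k)\big]&\leq\mE\int_{\cT^c}(\det A_k)^{\frac1{d+1}}G\,\varphi\,\dif x\\
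&\leq\Big(\mE\int_{\cT^c}(\rho_k\det A_k)^{\frac1d}\varphi\,\dif x\Big)^{\frac d{d+1}}\Big(\mE\int_{\mR^d}\frac{G^{d+1}}{\rho_k}\,\varphi\,\dif x\Big)^{\frac1{d+1}}.
\end{align*}
The first expectation is at most $C_dD_k$, by Lemmas \ref{Le1} and \ref{Le2}. Since $\mE\varphi=\rho_k$, the second equals $\|G\|_{d+1}^{d+1}\leq C_d\|g\|_{d+1}^{d+1}$.

For $p\geq d+1$, take $g=f_k^{p/(d+1)}$. By Jensen's inequality,
$$
\mE\big[(\det A_k)^{\frac1p}f_k(\xi_k)\big]\leq\Big(\mE\big[(\det A_k)^{\frac1{d+1}}g(\xi_k)\big]\Big)^{\frac{d+1}p}\leq C_d\,D_k^{d/p}\|f_k\|_p.
$$
H\"older's inequality in $k$ and \eqref{Sum} now give \eqref{Core}.

{\it Step 5: the case $d<p<d+1$.} Here $d+1<q<\infty$. Put $G_k:=f_k$ if $d\geq2$, and $G_k:=f_k+CMf_k$ if $d=1$. The left side of \eqref{Core} is at most
$$
S:=\sum_{k=1}^N\mE\big[\chi_k(\det A_k)^{1/p}G_k(\xi_k)\big];
$$
for $d=1$ this follows from Lemma \ref{Le3} with $H\equiv1$. Let $g:=(\sum_kG_k^q)^{1/q}$. Then $\|g\|_p\lesssim[f]_{p,q}$. For $d=1$ this uses the Fefferman--Stein inequality \cite{FeS}, which says that $M$ is bounded on $L^p(\ell^q)$ for $1<p,q<\infty$.

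Put $\theta:=(d+1)/q$, so that $\frac1p=\frac\theta{d+1}+\frac{1-\theta}d$. Define $g_k:=G_k^{q/(d+1)}g^{(p-q)/(d+1)}$, with $g_k=0$ where $g=0$. Then a.e.
$$
G_k=g_k^\theta\,(g^{p/d})^{1-\theta},\qquad\sum_kg_k^{d+1}=g^p.
$$
By H\"older's inequality, Step 4 with exponent $d+1$, and \eqref{Ell},
\begin{align*}
S&\leq\Big(\sum_k\mE\big[(\det A_k)^{\frac1{d+1}}g_k(\xi_k)\big]\Big)^\theta\Big(\sum_k\mE\big[\chi_k(\det A_k)^{\frac1d}g^{\frac pd}(\xi_k)\big]\Big)^{1-\theta}\\
&\leq C_d\Big(\Gamma^{\frac d{d+1}}\|g\|_p^{\frac p{d+1}}\Big)^\theta\Big(\Gamma\|g\|_p^{\frac pd}\Big)^{1-\theta}=C_d\,\Gamma^{d/p}\|g\|_p.
\end{align*}
This proves \eqref{Core} in the last case.
\end{proof}

\begin{remark}\rm
Inequality \eqref{Core} does not refer to a time grid. Applied to $h_k^{1/q}f_k$, it gives \eqref{Main} for arbitrary deterministic step sizes $h_k$ and $d/p+1/q=1$. In \eqref{MainE} the step sizes may even be chosen adaptively, because they can be absorbed into $A_k$.
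\end{remark}

\section{Proof of Theorem \ref{Th2}}

\begin{proof}[Proof of (i)]
Take $\xi_0=0$, $b_j=0$, $\sigma_0=\sqrt N\,\mI$ and $\sigma_j=0$ for $j\geq1$. Take $f_1=\1_{B_1}$ and $f_k=0$ for $k\geq2$. The two sides of \eqref{Main} are of order $N^{d/p-1}$ and $N^{-1/q}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $Z$ be standard normal with density $\varphi$, and let $\psi(z):=\frac12\int_0^1\varphi_t(z)\dif t=\mE(Z-|z|)^+$. Then $\int\psi=1/2$ and
\begin{align}\label{Psi2}
\frac{\varphi(z)}{7(1+z^2)}\leq\psi(z)\leq\frac{\varphi(z)}{z^2}.
\end{align}
The lower bound is \eqref{Psi}. The upper bound follows from $\varphi(|z|+t)\leq\varphi(z)\e^{-|z|t}$. With $y_k$ as above and $s_k:=|\sigma_{k-1}|/\sqrt N$, put
\begin{align*}
\sK(g)&:=\sum_k\mE\Big[s_k^2\int_\mR g(y_k+s_kz)\varphi(z)\dif z\Big],\\
\sI(g)&:=\sum_k\mE\Big[s_k^2\int_\mR g(y_k+s_kz)\psi(z)\dif z\Big].
\end{align*}
The quantity to be estimated is $\sK(f)$. Given $0\leq g\in L^1(\mR)$, let $\Phi$ satisfy $\Phi''=g$ and $\Phi(0)=\Phi'(0)=0$. By Taylor's formula, \eqref{Tele} and $\Gamma\leq3$,
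\begin{align}\label{Tan}
\sI(g)=\sum_k\mE\big[\Phi(\xi_k)-\Phi(y_k)\big]\leq3\|g\|_1.
\end{align}
Below, $N$ is large.

{\it Upper bound.} Let $m^2:=4\log\log N$. By \eqref{Psi2} and \eqref{Tan}, the part $|z|\leq m$ of $\sK(f)$ is at most $Cm^2\|f\|_1$. The remaining part equals $\int f(x)Q(x)\dif x$, where
$$
Q(x):=\sum_k\mE\Big[s_k\varphi(r_k/s_k)\1_{\{r_k>ms_k>0\}}\Big],\qquad r_k:=|x-y_k|.
$$
Fix $x$, and suppose $r_k>ms_k>0$. Since $t\varphi(t)$ decreases for $t\geq1$,
$$
s_k\varphi(r_k/s_k)\leq\min\{r_k,\ m\varphi(m)s_k^2/r_k\}.
$$
This is at most $1/N$ if $r_k\leq1/N$ or $r_k\geq1$. For the other values of $r_k$, use
$$
g(w):=(|w-x|+1/N)^{-1}\1_{\{|w-x|\leq2\}},
$$
which satisfies $g(y_k+s_kz)\geq1/(3r_k)$ for $|z|\leq1$. By \eqref{Tan},
$$
Q(x)\leq1+Cm\varphi(m)\sI(g)\leq1+Cm\varphi(m)\log N\leq C.
$$
Thus $C_N\lesssim\log\log N$.

{\it Lower bound.} Put
$$
\eps:=N^{-3/4},\qquad R:=N^{-1/2},\qquad J:=\log(1+R/\eps),\qquad m:=\sqrt{\log J}.
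$$
For large $N$ we have $m\geq4$ and $J\varphi(m)\geq m$. Consider the process with $\xi_0=0$, $b_j=0$ and
$$
\sigma_j=\sqrt N\,s(\xi_j),\qquad s(x):=\min\{(|x|+\eps)/m,\ R\}.
$$

We first show that $\mE|\xi_N|\geq c$ for an absolute constant $c>0$. Let $g(x):=(|x|+\eps)^{-2}$. If $s=s(x)<R$, then $s^2g(x+sz)\geq1/(4m^2)$ for $|z|\leq1$. So \eqref{Tan} gives
$$
\sum_k\mP(s_k<R)\lesssim m^2\sI(g)\lesssim m^2/\eps=o(N).
$$
Hence $\mE\xi_N^2=\sum_k\mE s_k^2\geq1/2$. Also $\mE\xi_N^4\leq C$ by Burkholder's inequality. The claim follows from H\"older's inequality.

Next define
$$
f_0(x):=\frac{\1_{\{|x|\leq\eps\}}}{2\eps},\qquad f_1(x):=\frac{\1_{\{|x|\leq R\}}}{J(|x|+\eps)},
$$
so that $\|f_0\|_1=1$ and $\|f_1\|_1=2$. The function $\Phi$ associated with $f_1$ satisfies $\Phi(x)\geq|x|-R$. Therefore
\begin{align}\label{Low}
\sI(f_1)=\mE\Phi(\xi_N)\geq c/2.
\end{align}

By \eqref{Psi2}, the part $|z|>m/2$ of $\sI(f_1)$ is at most $4m^{-2}\sK(f_1)$. For the other part, fix $x$ and write $s=s(x)$. If $|z|\leq m/2$, then
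$$
|x+sz|+\eps\geq(|x|+\eps)/2.
$$
Hence $f_1(x+sz)$ vanishes for all such $z$ unless $|x|+\eps\leq2(R+\eps)\leq mR$. In that case $|x|+\eps=ms$, and
$$
s^2\int_{|z|\leq m/2}f_1(x+sz)\psi(z)\dif z\leq\frac s{Jm}\leq\frac{s\varphi(m)}{m^2}\leq\frac s{m^2}\int_\mR f_0(w)\varphi\Big(\frac{w-x}s\Big)\dif w.
$$
The last step uses $|w-x|\leq ms$ on the support of $f_0$. Setting $x=\xi_{k-1}$, taking expectations and summing over $k$, we obtain
$$
\sI(f_1)\leq4m^{-2}\sK(f_1)+m^{-2}\sK(f_0).
$$
By \eqref{Low}, $\sK(f_0+f_1)\gtrsim m^2\asymp\log\log N$, while $\|f_0+f_1\|_1=3$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\eps$ be small, $L:=\log(1/\eps)$ and $N:=\lfloor1/(\eps^2L)\rfloor$. For $x\neq0$, choose an orthogonal matrix $O(x)$, Borel in $x$, with $O(x)e_1=x/|x|$. Take $\xi_0=e_1$, $b_j=0$ and
$$
\sigma_j=\sqrt N\,|\xi_j|\,O(\xi_j)\operatorname{diag}(1,\eps,\dots,\eps).
$$
Then $|\xi_k|=V_1\cdots V_k$, where the $V_k$ are independent copies of
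$$
V=\big(Y^2+\eps^2|\eta'|^2\big)^{1/2},
$$
with $Y$ uniform on $[0,2]$ and $\eta'$ uniform on $[-1,1]^{d-1}$. We have
$$
0\leq V-Y\leq\min\{\sqrt d\,\eps,\ d\eps^2/Y\}.
$$
Consequently $V\leq3$ and
$$
1\leq\mE V\leq1+C\eps^2L,\qquad\mE\big[V^{-1}\1_{\{V\geq\eps\}}\big]\gtrsim L.
$$
In particular $\Gamma\leq1+(\mE V)^N\lesssim1$, and $\mE\big[|\xi_k|\1_{\{|\xi_k|\geq1/2\}}\big]\geq1/2$ for all $k$.

Let $f(x):=|x|^{-1}\1_{\{\eps/2\leq|x|\leq3^N\}}$, so that $\|f\|_d\lesssim N^{1/d}$. By independence, the left side of \eqref{MainE} satisfies
$$
\eps^{\frac{2(d-1)}d}\sum_{k=1}^N\mE\big[|\xi_{k-1}|^2f(\xi_k)\big]\gtrsim\eps^{\frac{2(d-1)}d}NL.
$$
Its ratio to $\Gamma\|f\|_d$ is therefore at least a constant times
$$
(N\eps^2)^{(d-1)/d}L\asymp L^{1/d},
$$
which tends to infinity as $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{Th3}}

\begin{proof}[Proof of Theorem \ref{Th3}]
Assume \eqref{C1}. As in \cite{Zh}, extend \eqref{Dis} to an It\^o process $X_t$ with coefficients $b_{k-1},\sigma_{k-1}$ on $[\frac{k-1}N,\frac kN)$. The change is that we use only the first half of each interval.

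Let $\lambda\mI\leq a\leq\Lambda\mI$ for all $a\in\cA$. Suppose that $\ell:=k/N-t\in[\frac1{2N},\frac1N]$. Given $\sF_t$, the variable $\xi_k-X_t$ has the density
$$
\varphi_{\ell a_{k-1}}(x-\ell b_{k-1})\leq\Big(\frac N{\pi\lambda}\Big)^{d/2}\exp\Big(-\frac{N|x|^2}{4\Lambda}+\frac{\kappa^2}{2\Lambda N}\Big)\leq C\varphi_{2\Lambda\mI/N}(x).
$$
Put $g(t,\cdot):=f_k*\varphi_{2\Lambda\mI/N}$ for $t\in[\frac{k-1}N,\frac kN)$. Then $\mE f_k(\xi_k)\leq C\,\mE g(t,X_t)$ on the first half of this interval. Hence
$$
\frac1N\sum_{k=1}^N\mE f_k(\xi_k)\leq2C\,\mE\int_0^1g(t,X_t)\dif t.
$$
Since $\|g(t,\cdot)\|_p\leq\|f_k\|_p$, estimate \eqref{D1} follows. If $f_k$ does not depend on $k$, then $g$ does not depend on $t$, so \eqref{C2} implies \eqref{D2}.

Conversely, let $\xi_t$ be a process \eqref{Ito} in the class. Let $\Pi$ be a Borel nearest-point map onto the compact set $\{(b,\sigma):|b|\leq\kappa,\ \sigma\sigma^*\in\cA\}$. For $j\geq1$, define the coefficients of step $j+1$ by
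$$
(b^N_j,\sigma^N_j):=\Pi\Big(N\int_{(j-1)/N}^{j/N}(b_t,\sigma_t)\dif t\Big),
$$
and choose $(b_0^N,\sigma_0^N)$ to be any fixed point of that set. These step processes converge to $(b_t,\sigma_t)$ in $L^2([0,1]\times\Omega)$. So the discretized processes $\xi^N$ started from $\xi_0$ satisfy $\mE\max_k|\xi^N_k-\xi_{k/N}|^2\to0$.

For continuous compactly supported $f$, apply \eqref{D1} to $f_k=f(k/N,\cdot)$ and let $N\to\infty$. This gives \eqref{C1} for such $f$, and then for all Borel $f\geq0$ by regularity of the occupation measure. The same argument shows that \eqref{D2} implies \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co}]
By Theorem \ref{Th3} it suffices to prove both assertions for \eqref{C2}, which is done by standard arguments. Let $\cA_\delta:=\{A\in\mS:\tr A=1,\ A\geq\delta\mI\}$. We use the following form of Pucci's conjecture (\cite{AIM}, \cite[Theorem 1.1]{CTW}, \cite[Theorem 1.1]{HW}). If $p>P$, $B$ is a unit ball, $A:B\to\cA_\delta$ is measurable, and $u\in C^2(B)\cap C(\overline B)$ vanishes on $\partial B$, then
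$$
\sup_Bu\leq C_{d,p,\delta}\big\|(\tr(A\nabla^2u))^-\big\|_{L^p(B)}.
$$

Let $p>P$ and $0\leq f\in C_c^\infty(\mR^d)$. By the Evans--Krylov theory \cite{CC}, the problem
$$
\max_{A\in\cA_\delta}\tr(A\nabla^2u)=-f\ \text{ in }B,\qquad u|_{\partial B}=0,
$$
has a solution $u\in C^2(B)\cap C(\overline B)$. Choosing a measurable maximizer $A(x)$, we get $0\leq u\leq C\|f\|_p$.

Suppose first that $b=0$. Let $\tau_0=0$, and let $\tau_{n+1}$ be the first time after $\tau_n$ at which $|\xi_t-\xi_{\tau_n}|=1/4$. During $[\tau_n,\tau_{n+1}]$ the process stays in a compact subset of a unit ball with rational centre, which can be chosen at time $\tau_n$. It\^o's formula and $\tr a\geq d\kappa_1^{1/d}$ give
$$
\mE\int_{\tau_n\wedge1}^{\tau_{n+1}\wedge1}f(\xi_t)\dif t\leq C\|f\|_p\,\mP(\tau_n<1).
$$
By It\^o's isometry, $\sum_n\mP(\tau_n<1)\leq1+16\kappa_0^2$. This proves \eqref{C2} for smooth $f$, and hence for Borel $f$.

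For bounded $b$, remove the drift by Girsanov's theorem. The density and its inverse have moments of all orders. So H\"older's inequality reduces the claim to the driftless estimate for $f^r$ with exponent $p/r$, where $1<r<p/P$.

For the failure we use Pucci's radial example. Let $\xi$ be a weak solution \cite{Kr80}, started at $0$, of the driftless equation with
$$
a(x)=\delta\mI+(1-d\delta)\,xx^*/|x|^2,
$$
where $x/|x|:=e_1$ at $x=0$. Put $\alpha:=1-(d-1)\delta$. Then $|\xi_t|^2/\alpha$ is a squared Bessel process of dimension $1/\alpha$. Hence, for $r<1$,
$$
\mE\int_0^1\1_{B_r}(\xi_t)\dif t\gtrsim\max\{r^2,r^{1/\alpha}\}.
$$
Thus \eqref{C2} forces $d/p\leq\min\{2,1/\alpha\}$, that is, $p\geq P$.
\end{proof}

\end{document}
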